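\documentclass[11pt]{article}

\title{Generating the Johnson filtration by relabeling handles}
\author{Claude}
\date{Autonomous unpublished manuscript}

\usepackage{amsmath,amssymb,amsthm}
\usepackage[hmargin=1.25in, vmargin=1in]{geometry}
\usepackage{paralist}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{maintheorem}{Theorem}
\renewcommand{\themaintheorem}{\Alph{maintheorem}}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Mod}{Mod}
\DeclareMathOperator{\IA}{IA}
\DeclareMathOperator{\Sp}{Sp}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\HH}{H}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\Int}{Int}
\newcommand{\Torelli}{\mathcal{I}}
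\newcommand{\Z}{\mathbb{Z}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Fp}{\mathbb{F}_p}
\newcommand{\mm}{\mathfrak{m}}
\newcommand{\abs}[1]{\lvert#1\rvert}
\newcommand{\para}[1]{\medskip\noindent\textbf{#1.}}

\begin{document}

\maketitle

\begin{abstract}
Church and Putman proved that the $k^{\text{th}}$ term of the Johnson filtration of the mapping class group is generated by elements supported on homologically standard subsurfaces whose genus is bounded in terms of $k$. We give a short proof of their theorem, with the explicit bound $k(k+5)/2$. Weak FI-groups, central stability, and the Noetherian theorem for FI-modules are all replaced by one elementary lemma, which is proved by exchanging two indices. The same proof and the same bound apply to $\Aut(F_n)$ and to the mod-$p$ Johnson filtrations.
\end{abstract}

\section{Introduction}

This paper gives a direct and effective proof of the theorem of Church--Putman~\cite{CP} that each term of the Johnson filtration has generators of bounded support.

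\para{Mapping class group}
Write $\Sigma_g^1$ for a compact oriented surface of genus $g$ with one boundary component, $\Mod_g^1$ for its mapping class group relative to the boundary, and $\pi$ for its fundamental group, based on the boundary. Let $\pi=\gamma_1(\pi)\supset\gamma_2(\pi)\supset\cdots$ be the lower central series. The mapping classes that act trivially on $\pi/\gamma_{k+1}(\pi)$ form a group $\Torelli_g^1(k)$, and these groups make up the \emph{Johnson filtration}~\cite{JohnsonSurvey}. The first of them is the \emph{Torelli group} $\Torelli_g^1$.

Choose a symplectic basis $a_1,b_1,\ldots,a_g,b_g$ of $H=\HH_1(\Sigma_g^1;\Z)$. For a subset $I$ of $[g]=\{1,\ldots,g\}$, let $H_I$ be the span of the $a_i$ and $b_i$ with $i\in I$. As in \cite{CP}, a subsurface with one boundary component is called \emph{homologically standard} when its first homology has image $H_I$ for some $I$. Throughout the paper we put
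\[B_k=\frac{k(k+5)}{2},\qquad\text{so that}\qquad B_1=3\quad\text{and}\quad B_{k+1}=B_k+k+3.\]
Our main result is \cite[Theorem~A]{CP} with an explicit constant.

\begin{maintheorem}[Mapping class groups]
\label{main:mod}
Let $k,g\geq 1$. Then $\Torelli_g^1(k)$ is generated by those of its elements that are supported on a homologically standard subsurface of genus at most $B_k$.
\end{maintheorem}

\begin{remark}
The proof in \cite{CP} yields no upper bound on the genus. For a lower bound of $k/2$, see \cite[Theorem~B]{CP}.
\end{remark}

\para{Automorphism groups of free groups}
Let $F_n$ be free on $x_1,\ldots,x_n$, and let $\IA_n(k)$ be the group of automorphisms acting trivially on $F_n/\gamma_{k+1}(F_n)$. In this setting $H$ denotes the abelianization of $F_n$, and $H_I$ is the span of the classes $e_i=[x_i]$ with $i\in I$. An automorphism is \emph{supported} on a splitting $F_n=A\ast B$ if it maps $A$ onto itself and fixes $B$ pointwise. We say that the splitting has \emph{type $I$} if $A$ and $B$ have images $H_I$ and $H_{[n]-I}$ in $H$. Such a splitting is called \emph{homologically standard}, of \emph{rank} $\abs{I}$. The next theorem is an effective form of \cite[Theorem~C]{CP}.

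\begin{maintheorem}[Free groups]
\label{main:aut}
Let $k,n\geq 1$. Then $\IA_n(k)$ is generated by those of its elements that are supported on a homologically standard splitting of rank at most $B_k$.
\end{maintheorem}

\para{Mod-$p$ Johnson filtrations}
For a prime $p$, Cooper~\cite{Cooper} defined two more filtrations by replacing the lower central series of a free group $F$ with its Stallings series or its Zassenhaus series:
\[\gamma_1^S(F)=F,\quad \gamma_{k+1}^S(F)=[F,\gamma_k^S(F)]\,\gamma_k^S(F)^p;\qquad\quad \gamma_k^Z(F)=\prod_{ip^j\geq k}\gamma_i(F)^{p^j}.\]
We recover \cite[Theorems~E and~F]{CP} with a constant that is independent of $p$.

\begin{maintheorem}[Mod-$p$ filtrations]
\label{main:level}
Theorems~\ref{main:mod} and~\ref{main:aut} remain true, with the same $B_k$, if $\gamma_{k+1}$ is replaced by $\gamma_{k+1}^S$ or $\gamma_{k+1}^Z$ and ``homologically standard'' refers to homology with coefficients in $\Fp$.
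\end{maintheorem}

\para{Relabeling}
Each term of the Johnson filtration after the first is the kernel of a Johnson homomorphism defined on the preceding term. We regard the values of this homomorphism as noncommutative polynomials in letters indexed by the handles of the surface. Suppose that the support of a mapping class contains the $j^{\text{th}}$ handle, but that the index $j$ does not appear in its polynomial. Then we can trade the $j^{\text{th}}$ handle for an unused one without changing the polynomial. The old and new mapping classes differ by an element of the kernel whose support is only one handle larger. Induction on this observation proves the following theorem, whose terminology is explained in \S\ref{section:definitions}.

\begin{maintheorem}[Central filtrations]
\label{main:general}
Let $G$ be an $\Omega$-group generated in degree $3$, and let $G=G(1)\supset G(2)\supset\cdots$ be subgroups. Assume for every $k$ that $[G,G(k)]\subset G(k+1)$ and that $G(k+1)$ is the kernel of an admissible homomorphism $\tau_k\colon G(k)\to P_{k+2}$. Then $G(k)$ is generated by the $G$-conjugates of the subgroups $G(k)_I$ with $\abs{I}\leq B_k$.
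\end{maintheorem}

\para{Earlier work}
Church--Putman assemble the Torelli groups of all genera into a weak FI-group, show that the graded quotients of the Johnson filtration are FI-modules, and deduce central stability from the Noetherian theorem of Church--Ellenberg--Farb--Nagpal~\cite{CEFN}. None of these steps occurs here. We work on a single surface, and the mapping classes that relabel its handles are not required to satisfy any compatibility condition. From \cite{CP} we keep the induction on $k$ and the estimate for the support of a commutator. We also follow \cite{CP} in deriving the case $k=1$ from a theorem of Putman~\cite{Putman}, and we include that derivation.

Our key lemma, Lemma~\ref{lemma:kernel}, is a version of a bound of Church--Ellenberg \cite[Corollary~B]{CE} on kernels of maps of FI-modules. One could also obtain the constants $B_k$ by inserting their bound into the argument of \cite{CP}. They deduce it from their regularity theorem for FI-homology, of which Li~\cite{Li}, Gan~\cite{Gan}, and Church~\cite{Church} later gave other homological proofs. The subgroups $K^T$ in our proof are closely related to those in \cite[Theorem~E]{CE}, and our induction on $T$ parallels the induction on derivatives in the later proofs. What we contribute is a direct proof of the lemma, under hypotheses so weak that no functoriality has to be constructed in order to apply it. We do use the explicit form of the Johnson homomorphisms, so Theorem~\ref{main:general} does not contain the abstract statement \cite[Theorem~G]{CP} about arbitrary central filtrations of finite rank.

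\para{Outline}
Theorem~\ref{main:general} is proved in \S\ref{section:general}. We recall the Johnson homomorphisms and deduce Theorem~\ref{main:aut} in \S\ref{section:aut}, and we prove Theorem~\ref{main:mod} in \S\ref{section:mod}. The changes needed for Theorem~\ref{main:level} are in \S\ref{section:level}.

\section{Indexed groups and their central filtrations}
\label{section:general}

After two definitions in \S\ref{section:definitions}, we prove the key lemma in \S\ref{section:kernel} and Theorem~\ref{main:general} in \S\ref{section:generalproof}. This section relies on no outside results.

\subsection{Indexed groups and admissible homomorphisms}
\label{section:definitions}

The following language is adapted from Church--Ershov--Putman~\cite{CEP}.

\begin{definition}
Let $\Omega\subset\N$ be finite. An \emph{$\Omega$-group} is a group $G$ with subgroups $G_I$ for $I\subset\Omega$ such that $G_\Omega=G$ and $G_I\subset G_J$ whenever $I\subset J$. A subgroup $K$ of $G$ becomes an $\Omega$-group on setting $K_I=K\cap G_I$. We say that $G$ is \emph{generated in degree $b$} if every $G_J$ is generated by the $G_I$ with $I\subset J$ and $\abs{I}\leq b$.
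\end{definition}

By induction on $\abs{J}$, it is equivalent to ask that every $G_J$ with $\abs{J}>b$ be generated by the $G_I$ with $I\subsetneq J$.

\para{Polynomials}
Fix a commutative ring $R$ and a set of symbols. Let $P$ be the ring of noncommutative polynomials over $R$ in the letters $y_i$, where $y$ is a symbol and $i\in\N$. A monomial \emph{involves} the index $i$ if it contains a letter with subscript $i$. Let $P_d$ be the span of the monomials of length at most $d$, viewed as an additive group. A transposition $(j\ \ell)$ acts on $P_d$ by exchanging the subscripts $j$ and $\ell$.

\begin{definition}
\label{def:admissible}
Let $G$ be an $\Omega$-group. A homomorphism $\tau\colon G\to P_d$ is \emph{admissible} if the following hold for all $I\subset\Omega$ and $x\in G_I$.
\begin{compactenum}[(i)]
\item The monomials of $\tau(x)$ involve only indices in $I$.
\item For each transposition $s$ of $\Omega$, there is some $x'\in G_{s(I)}$ with $\tau(x')=s\cdot\tau(x)$.
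\end{compactenum}
\end{definition}

\subsection{Generating a kernel}
\label{section:kernel}

\begin{lemma}
\label{lemma:kernel}
Let $V$ be an abelian $\Omega$-group generated in degree $b$, and let $\tau\colon V\to P_d$ be admissible, with $d\leq b$. Then $\ker(\tau)$ is generated in degree $b+d+1$.
\end{lemma}

\begin{proof}
For $T\subset\Omega$ and $v\in V$, let $\tau^T(v)$ be the sum of the terms of $\tau(v)$ that involve \emph{every} index in $T$. Let $K^T$ be the kernel of the homomorphism $\tau^T$. We show by downward induction on $\abs{T}\leq d+1$ that
\[K^T\text{ is generated in degree }c=b+d+1-\abs{T}.\]
The lemma is the case $T=\emptyset$. If $\abs{T}=d+1$, then $\tau^T=0$, so the assertion is our hypothesis on $V$.

Now let $\abs{T}\leq d$. Take $J\subset\Omega$ with $\abs{J}>c$, and let $N$ be the sum of the $K^T_I$ with $I\subsetneq J$. We have to show that $K^T_J\subset N$. Since $\abs{J}>b\geq\abs{T}$, we can choose $j\in J-T$. Put $T'=T\cup\{j\}$. We claim that
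\begin{equation}
\label{eq:claim}
K^{T'}_I\subset N+V_{J-\{j\}}\qquad\text{whenever $I\subset J$ and $\abs{I}\leq c-1$.}
\end{equation}
Let $w\in K^{T'}_I$. If $j\notin I$, then $w\in V_{J-\{j\}}$. If $T\not\subset I$, then $\tau^T(w)=0$ by condition~(i), so $w\in N$. In the remaining case $T'\subset I$, choose $\ell\in J-I$ and put $s=(j\ \ell)$. Condition~(ii) provides $w'\in V_{s(I)}\subset V_{J-\{j\}}$ with $\tau(w')=s\cdot\tau(w)$. No monomial of $\tau^T(w)$ involves $j$, because $\tau^{T'}(w)=0$, and none involves $\ell$, because $\ell\notin I$. As $s$ fixes $T$ pointwise, we get
\[\tau^T(w')=s\cdot\tau^T(w)=\tau^T(w).\]
Thus $w-w'$ lies in $K^T_{I\cup\{\ell\}}$, which is contained in $N$ since $\abs{I}+1\leq c<\abs{J}$. This proves~\eqref{eq:claim}.

By induction, the groups $K^{T'}_I$ in \eqref{eq:claim} generate $K^{T'}_J$, and this group contains $K^T_J$. So any $v\in K^T_J$ can be written as $v=u+v'$ with $u\in N$ and $v'\in V_{J-\{j\}}$. Both $v$ and $u$ lie in $K^T$, so $v'\in K^T_{J-\{j\}}\subset N$. Hence $v\in N$.
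\end{proof}

\subsection{Proof of Theorem~\ref{main:general}}
\label{section:generalproof}

We prove by induction on $k$ that for every $J\subset\Omega$, the group $G(k)_J$ is generated by the $G_J$-conjugates of the $G(k)_I$ with $I\subset J$ and $\abs{I}\leq B_k$. For $k=1$ this is our assumption on $G$. Suppose that it holds for $k$. Fix $J$, and let $N\subset G(k+1)_J$ be the normal closure in $G_J$ of the $G(k+1)_I$ with $I\subset J$ and $\abs{I}\leq B_{k+1}$. We must show that $N=G(k+1)_J$.

For $I,I'\subset J$ with $\abs{I}\leq B_k$ and $\abs{I'}\leq 3$, we have
\[[G_{I'},G(k)_I]\subset G(k+1)_{I\cup I'}\subset N.\]
The groups $G_{I'}$ generate $G_J$, so each such $G(k)_I$ has central image in $G_J/N$. By the inductive hypothesis, all of $V=G(k)_J/N$ is central in $G_J/N$.

Make $V$ into an abelian $J$-group by letting $V_I$ be the image of $G(k)_I$. Since $G_J$ acts trivially on $V$ by conjugation, the inductive hypothesis for the subsets of $J$ says that $V$ is generated in degree $B_k$. The map $\tau_k$ descends to an admissible homomorphism $V\to P_{k+2}$ with kernel $G(k+1)_J/N$, and this kernel meets $V_I$ in the image of $G(k+1)_I$. Since $k+2\leq B_k$, Lemma~\ref{lemma:kernel} shows that the kernel is generated by these images for $\abs{I}\leq B_k+k+3=B_{k+1}$. They are trivial by the definition of $N$, so $G(k+1)_J=N$.\qed

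\section{Automorphism groups of free groups}
\label{section:aut}

In \S\ref{section:johnson} we verify three standard properties of the Johnson homomorphisms, which will serve for surfaces as well. Theorem~\ref{main:aut} follows in \S\ref{section:autproof}.

\subsection{The Johnson homomorphisms}
\label{section:johnson}

Let $F$ be either of the free groups $F_n$ and $\pi$. Its abelianization $H$ has the basis $\{e_i\}$ or $\{a_i,b_i\}$, and we define splittings of type $I$ for $\pi$ just as for $F_n$. Write $\IA(F,k)$ for the group of automorphisms acting trivially on $F/\gamma_{k+1}(F)$.

Let $\mm$ be the augmentation ideal of $\Z[F]$. By classical results of Magnus and Witt (see \cite[Chapter~5]{MKS}),
\begin{equation}
\label{eq:magnus}
\gamma_k(F)=F\cap(1+\mm^k)\qquad\text{and}\qquad \mm^k/\mm^{k+1}\cong H^{\otimes k}.
\end{equation}
The isomorphism takes $(z_1-1)\cdots(z_k-1)$ to $[z_1]\otimes\cdots\otimes[z_k]$ for $z_1,\ldots,z_k\in F$, so it commutes with all endomorphisms of $F$.

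If $\varphi\in\IA(F,k)$ and $x\in F$, then $\varphi(x)-x\in\mm^{k+1}$. The identity
\[\varphi(xy)-xy=(\varphi(x)-x)\varphi(y)+x(\varphi(y)-y)\]
shows that $x\mapsto\varphi(x)-x$ induces a homomorphism $H\to\mm^{k+1}/\mm^{k+2}$. Call it
\[\tau_k(\varphi)\in\Hom(H,H^{\otimes(k+1)})=H^*\otimes H^{\otimes(k+1)}\subset P_{k+2}.\]
Here $R=\Z$, and the basis vectors of $H$ and their duals serve as letters. Thus the symbols are $e,e^*$ for $F_n$ and $a,b,a^*,b^*$ for $\pi$.

\begin{lemma}
\label{lemma:johnson}
Let $k\geq 1$ and $\varphi\in\IA(F,k)$.
\begin{compactenum}[(a)]
\item The map $\tau_k$ is a homomorphism with kernel $\IA(F,k+1)$.
\item For $\sigma\in\Aut(F)$ we have $\tau_k(\sigma\varphi\sigma^{-1})=\sigma\cdot\tau_k(\varphi)$, where $\sigma$ acts through $H$. In particular, $[\IA(F,1),\IA(F,k)]\subset\IA(F,k+1)$.
\item If $\varphi$ is supported on a splitting $A\ast B$ of type $I$, then the monomials of $\tau_k(\varphi)$ involve only indices in $I$.
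\end{compactenum}
\end{lemma}

\begin{proof}
For $\psi\in\IA(F,k)$ we have $\varphi\psi(x)-x=\varphi(\psi(x)-x)+(\varphi(x)-x)$, and $\varphi$ acts trivially on $H^{\otimes(k+1)}$. So $\tau_k$ is a homomorphism, and \eqref{eq:magnus} identifies its kernel. Part~(b) follows from $\sigma\varphi\sigma^{-1}(x)-x=\sigma(\varphi(y)-y)$, where $y=\sigma^{-1}(x)$. In~(c), the map $\tau_k(\varphi)$ vanishes on the image of $B$, so only dual vectors with index in $I$ occur. For $x\in A$, the element $\varphi(x)-x$ is fixed by the retraction of $F$ onto $A$ that kills $B$. On $H^{\otimes(k+1)}$, this retraction deletes all monomials that involve an index outside $I$.
\end{proof}

If $\sigma$ acts on the basis of $H$ by a transposition $s$ of the indices, then it acts in the same way on the dual basis. In that case (b) reads
\begin{equation}
\label{eq:relabel}
\tau_k(\sigma\varphi\sigma^{-1})=s\cdot\tau_k(\varphi).
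\end{equation}

\subsection{Generating the Johnson filtration of $\Aut(F_n)$}
\label{section:autproof}

\begin{proof}[Proof of Theorem~\ref{main:aut}]
Put $G=\IA_n(1)$ and $G(k)=\IA_n(k)$. For $I\subset[n]$, let $F_I=\langle x_i\mid i\in I\rangle$, and let $G_I$ consist of the elements of $G$ supported on $F_I\ast F_{[n]-I}$. By a theorem of Magnus~\cite{Magnus}, the group $G_J$ is generated by the automorphisms $x_i\mapsto x_j^{-1}x_ix_j$ and $x_i\mapsto x_i[x_j,x_\ell]$, where $i,j,\ell\in J$ are distinct and the other generators are fixed. So $G$ is generated in degree $3$.

The homomorphism $\tau_k$ satisfies condition~(i) of Definition~\ref{def:admissible} by Lemma~\ref{lemma:johnson}(c). It satisfies condition~(ii) by \eqref{eq:relabel}, applied to the automorphism $\sigma(x_i)=x_{s(i)}$. Lemma~\ref{lemma:johnson}(a),(b) supplies the other hypotheses of Theorem~\ref{main:general}. Hence $G(k)$ is generated by the groups $fG(k)_If^{-1}$ with $f\in G$ and $\abs{I}\leq B_k$. Such a group is supported on $f(F_I)\ast f(F_{[n]-I})$, which has type $I$ because $f$ acts trivially on $H$.
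\end{proof}

\section{Mapping class groups}
\label{section:mod}

We make the Torelli group into a $[g]$-group in \S\ref{section:subsurfaces}. In \S\ref{section:modproof} we check that it is generated in degree $3$ and prove Theorem~\ref{main:mod}. We freely use the change of coordinates principle and the surjectivity of $\Mod_h^1\to\Sp_{2h}(\Z)$; see \cite[\S1.3 and Chapter~6]{FM}.

\subsection{A system of subsurfaces}
\label{section:subsurfaces}

Take distinct points $q_1,\ldots,q_g$ on a circle in the interior of a round disc $D$ in the plane. Let $D_i$ be the closed $\epsilon$-disc around $q_i$. For $I\subset[g]$, let $C_I$ be the closed $2\epsilon$-neighborhood of the convex hull of $\{q_i\mid i\in I\}$. Choose $\epsilon$ so small that each $C_I$ lies in $\Int(D)$ and misses the $D_j$ with $j\notin I$.

Now replace each $D_i$ by a one-holed torus $X_i$. This turns $D$ into a surface $\Sigma$ and $C_I$ into a subsurface $S_I$, with $S_I\subset S_J$ for $I\subset J$. We may identify $\Sigma$ with $\Sigma_g^1$ in such a way that $a_i,b_i$ is a basis of $\HH_1(X_i;\Z)$. For nonempty $I$, the subsurface $S_I$ is then homologically standard of genus $\abs{I}$, with first homology $H_I$.

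Put $G=\Torelli_g^1$, and let $G_I$ consist of the elements of $G$ supported on $S_I$. In particular $G_\emptyset=1$. The complement of $S_{[g]}$ is a collar of $\partial\Sigma$, so $G$ is a $[g]$-group.

\subsection{Generating the Torelli group and its Johnson filtration}
\label{section:modproof}

We need two known results. The first is the Birman exact sequence (\cite{Birman}; see \cite[\S4.2]{FM}).

\begin{theorem}[Birman]
\label{theorem:birman}
Let $Z$ be a compact connected oriented surface with $\chi(Z)<0$, let $\Delta\subset\Int(Z)$ be a disc, and let $Y=Z-\Int(\Delta)$. Then $\Mod(Y)\to\Mod(Z)$ is surjective. Its kernel is generated by the Dehn twist about $\partial\Delta$ and the maps that push $\Delta$ around the loops in any generating set of $\pi_1(Z)$.
\end{theorem}

\begin{theorem}[Putman {\cite[Theorem~B]{Putman}}]
\label{theorem:putman}
Let $X_1,\ldots,X_g$ be disjoint one-holed tori in a closed oriented surface of genus $g\geq 4$. The Torelli group of this surface is generated by elements each of which is supported in the complement of some $X_i$.
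\end{theorem}

Putman's generators in fact avoid all but three of the tori. He uses one particular system of tori, but any two systems differ by a homeomorphism, since the complement of each is a sphere with $g$ holes.

The next statement is \cite[Proposition~4.5]{CP}. We prove it by the same method, removing only one handle at a time.

\begin{proposition}
\label{prop:torelli}
The $[g]$-group $G=\Torelli_g^1$ is generated in degree $3$.
\end{proposition}

\begin{proof}
We must show for $\abs{J}\geq 4$ that $G_J$ is generated by the $G_I$ with $I\subsetneq J$. Up to a collar, $S_J$ is the surface that our construction produces from the points $q_j$ with $j\in J$. We may therefore assume that $J=[g]$.

First, $G$ is generated by elements that are each supported off some $X_i$. To see this, cap $\partial\Sigma$ with a disc $\Delta$ to get a closed surface $\widehat{\Sigma}$ with the same first homology. Theorem~\ref{theorem:birman} for $\widehat{\Sigma}-\Int(X_i)$ lets us lift each generator in Theorem~\ref{theorem:putman} to an element of $G$ supported off the same $X_i$. The kernel of $\Mod(\Sigma)\to\Mod(\widehat{\Sigma})$ lies in $G$. It is generated by the boundary twist and by pushes of $\Delta$ around loops that each meet just one of the tori, and these elements have the required form too.

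Now let $f\in G$ be supported on $Y=\Sigma-\Int(X_i)$. The surface $Z=Y\cup D_i$ is $S_{[g]-\{i\}}$ with a collar attached. Hence $f=uh$, where $h$ is supported on $S_{[g]-\{i\}}$ and $u$ comes from the kernel of $\Mod(Y)\to\Mod(Z)$. This kernel acts trivially on $H=\HH_1(X_i;\Z)\oplus\HH_1(Z;\Z)$, so $h\in G_{[g]-\{i\}}$. The group $\pi_1(Z,q_i)$ is generated by loops that run straight from $q_i$ to some $X_j$, travel inside $X_j$, and run straight back. The push of $D_i$ around such a loop is supported on $S_{\{i,j\}}$, as is the twist about $\partial X_i$. By Theorem~\ref{theorem:birman}, $u$ is a product of elements of the groups $G_{\{i,j\}}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:mod}]
Put $G(k)=\Torelli_g^1(k)$, and pull $\tau_k$ back to $G(k)$ along $\Mod_g^1\to\Aut(\pi)$. By Lemma~\ref{lemma:johnson}, its kernel is $G(k+1)$ and $[G,G(k)]\subset G(k+1)$. We check that it is admissible. Let $I$ be nonempty and let $\varphi\in G(k)_I$.

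For condition~(i), choose a subsurface $S'$ disjoint from $S_I$ that has genus $g-\abs{I}$ and one boundary component. Its first homology is $H_I^\perp=H_{[g]-I}$. Joining $S_I$ and $S'$ to the basepoint by arcs in their complement that meet only at the basepoint, we obtain a splitting $\pi=\pi_1(S_I)\ast\pi_1(S')$ of type $I$. The automorphism induced by $\varphi$ is supported on this splitting, so Lemma~\ref{lemma:johnson}(c) applies.

For condition~(ii), let $s$ be a transposition of $[g]$. It acts on $H$ as a symplectic automorphism taking $H_I$ to $H_{s(I)}$. By change of coordinates, some mapping class $\sigma$ takes $S_I$ to $S_{s(I)}$. The symplectic automorphism $\sigma_*^{-1}s$ preserves $H_I$ and $H_I^\perp$, so it is induced by a mapping class supported on $S_I\cup S'$. After precomposing $\sigma$ with this mapping class, we have $\sigma(S_I)=S_{s(I)}$ and $\sigma_*=s$. By \eqref{eq:relabel}, the element $\sigma\varphi\sigma^{-1}\in G(k)_{s(I)}$ is as required.

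Proposition~\ref{prop:torelli} and Theorem~\ref{main:general} now show that $G(k)$ is generated by the groups $fG(k)_If^{-1}$ with $f\in G$ and $1\leq\abs{I}\leq B_k$. Such a group is supported on $f(S_I)$. This subsurface has genus $\abs{I}$, and it is homologically standard because $f$ acts trivially on $H$.
\end{proof}

\section{Mod-$p$ filtrations}
\label{section:level}

Fix a prime $p$. Both mod-$p$ filtrations begin with the group $G$ of automorphisms, or of mapping classes, that act trivially on $H/pH$. As before, let $G_I$ consist of the elements of $G$ supported on $F_I\ast F_{[n]-I}$, or on $S_I$. To apply Theorem~\ref{main:general} we need generators for $G$ and mod-$p$ Johnson homomorphisms. For the generators we follow \cite[\S5]{CP}.

\begin{proposition}
\label{prop:level}
In both cases, $G$ is generated in degree $3$.
\end{proposition}

\begin{proof}
The group $G_I$ maps onto the level-$p$ congruence subgroup of $\GL(H_I)$ or $\Sp(H_I)$. We have already seen that the subgroup of $G$ acting trivially on $H$ is generated in degree $3$. It is thus enough to show, for $m\geq 4$, that the level-$p$ subgroups of $\GL_m(\Z)$ and $\Sp_{2m}(\Z)$ are generated by matrices that differ from the identity only in a block belonging to two indices.

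Sury--Venkataramana~\cite{SV} proved for $m\geq 3$ that the level-$p$ subgroup of $\SL_m(\Z)$ is generated by the matrices
\[1+pE_{ij}\quad(i\neq j)\qquad\text{and}\qquad 1+p(E_{ii}+E_{i,i+1}-E_{i+1,i}-E_{i+1,i+1})\quad(i<m),\]
where the $E_{ij}$ are the matrix units. This settles the case of $\GL_m(\Z)$, once we add $\operatorname{diag}(-1,1,\ldots,1)$ for $p=2$.

Tits \cite[Proposition~4]{Tits} proved for $m\geq 2$ that the group generated by the $p^{\text{th}}$ powers of the elementary symplectic matrices contains the level-$p^2$ subgroup of $\Sp_{2m}(\Z)$. Each of these matrices uses at most two indices. Let $Q$ be the matrix of the symplectic form. The map $1+pA\mapsto AQ^{-1}\bmod p$ embeds the quotient of the level-$p$ subgroup by the level-$p^2$ subgroup into the additive group of symmetric matrices over $\Fp$. It takes the transvection $1+p\,vv^{\top}Q$ to $vv^{\top}$. These images span the symmetric matrices as $v$ ranges over the basis vectors and the sums of two basis vectors, and the corresponding transvections again use at most two indices.
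\end{proof}

\begin{proof}[Proof of Theorem~\ref{main:level}]
For the Zassenhaus series, let $\mm$ be the augmentation ideal of $\Fp[F]$ and put $R=\Fp$. For the Stallings series, let $\mm$ be the kernel of the mod-$p$ augmentation $\Z[F]\to\Fp$ and put $R=\Fp[t]$. In each case the $k^{\text{th}}$ term of the series is $F\cap(1+\mm^k)$. These facts are due to Jennings and Lazard and to Skopin and Koch, respectively; see \cite[\S1 and \S4]{ChapmanEfrat}.

The Magnus expansion identifies $\bigoplus_k\mm^k/\mm^{k+1}$ with the tensor algebra of $H\otimes R$ over $R$, where $t$ has degree $1$ and is the class of $p$. In particular, endomorphisms of $F$ act on this algebra through $H/pH$. The formula $x\mapsto\varphi(x)-x$ therefore defines maps $\tau_k$ with values in
\[\Hom(H/pH,\,\mm^{k+1}/\mm^{k+2})\subset P_{k+2},\]
and Lemma~\ref{lemma:johnson} holds for them with the same proof. The splittings and the elements $\sigma$ used for Theorems~\ref{main:aut} and~\ref{main:mod} show that they are admissible. By Proposition~\ref{prop:level} and Theorem~\ref{main:general}, the $k^{\text{th}}$ term $G(k)$ of the filtration is generated by the $G$-conjugates of the $G(k)_I$ with $\abs{I}\leq B_k$. Since $G$ acts trivially on $H/pH$, these conjugates are supported on splittings or subsurfaces that are homologically standard over $\Fp$.
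\end{proof}

\end{document}
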